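# Adams operators on connected Hopf algebras: diagonalizability and minimal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhou proved that the Adams operators $\Psi_n=\mathrm{id}^{*n}$ of a connected graded Hopf algebra are simultaneously triangular in a PBW basis. We remove the grading hypothesis and obtain a triangular form with scalar diagonal blocks. In characteristic zero we then determine exactly when the operators are diagonalizable. A single $\Psi_n$ with $|n|\ge2$ is diagonalizable if and only if all of them are simultaneously diagonalizable, if and only if $x_{(1)}x_{(2)}=x_{(2)}x_{(1)}$ for all $x$. We also find the optimal annihilating polynomial in degree $m$, namely $\prod_{s=1}^m(T-n^s)^{m-s+1}$. Finally, we compute the minimal polynomials on every free and cofree connected graded Hopf algebra with $H_1\neq0$. For signed permutations this proves a statement that Aguiar and Lauve suggested from computations.

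## 1. Introduction

Let $H$ be a Hopf algebra over a field $\Bbbk$, with product $\mu$, coproduct $\Delta x=x_{(1)}\otimes x_{(2)}$, counit $\varepsilon$ and antipode $S$. We write $*$ for convolution and juxtaposition for composition. The *Adams operators* are $\Psi_n=\mathrm{id}^{*n}$ for $n\in\mathbb Z$, so $\Psi_{-1}=S$.

We call $H$ *connected* if its coradical is $\Bbbk1$. Connected graded Hopf algebras are connected in this sense. The coradical filtration is written $H_{(0)}\subseteq H_{(1)}\subseteq\cdots$, and $V^+=V\cap\ker\varepsilon$ for a subspace $V$.

If $H$ is connected and $\operatorname{char}\Bbbk=0$, the *Eulerian maps* are $e_s=\frac1{s!}(\log^*\mathrm{id})^{*s}$. The locally finite sum
$$\Psi_t=\sum_{s\ge0}t^se_s$$
extends the definition of $\Psi_t$ to all $t\in\Bbbk$.

### Previously known results

1. Suppose $H$ is connected, $\operatorname{char}\Bbbk=0$, and $H$ is commutative or cocommutative. Then the $e_s$ are orthogonal idempotents, so the Adams operators are simultaneously diagonalizable (Gerstenhaber–Schack [GS], Patras [Pa]). The *power rule* $\Psi_t\Psi_u=\Psi_{tu}$ holds in these cases and passes to tensor products [LMS].

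2. Aguiar and Lauve [AL] computed the characteristic polynomial of $\Psi_n|_{H_m}$ for every locally finite connected graded $H$ in characteristic zero.

3. They also proved that $(S^2-\mathrm{id})^m=0$ on $H_m$, and that the exponent $m-1$ suffices for the Malvenuto–Reutenauer algebra when $m\geq 2$. Aguiar and Mahajan strengthened the first identity to $(S+\mathrm{id})(S^2-\mathrm{id})^{m-1}=0$. See Grinberg [Gr1] for this result and further upper bounds. Aguiar and Lauve report computations suggesting that the Hopf algebra of signed permutations needs the exponent $m$ for every $m$ [AL, §2.4].

4. Li and Zhou [LZ, Theorem A] proved, over any field, that a connected graded $H$ has an ordered PBW basis in which all $\Psi_n$ are upper triangular. The diagonal entry at a monomial of length $l$ is $n^l$. They also found that $\Psi_2$ has minimal polynomial $(T-2)^2(T-4)(T-8)$ in degree 3 of the Malvenuto–Reutenauer algebra, so diagonalizability can fail.

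These results leave open when the Adams operators are diagonalizable and how large their Jordan blocks can be. We answer both questions in characteristic zero.

### New results

For a totally ordered family $(z_\xi)$ with heights $\mathrm{ht}(\xi)\in\{2,3,\dots,\infty\}$ and integer weights $w(\xi)\ge1$, an *ordered monomial* is
$$z_V=z_{\xi_1}^{p_1}\cdots z_{\xi_r}^{p_r},\qquad \xi_1<\dots<\xi_r,\quad 0<p_i<\mathrm{ht}(\xi_i).$$
Its length is $l(V)=\sum p_i$ and its weight is $w(V)=\sum p_i\,w(\xi_i)$.

**Theorem A.** *Let $H$ be a connected Hopf algebra, not necessarily graded, over any field. There is such a family in $H^+$ whose ordered monomials of weight at most $j$ form a basis of $H_{(j)}$ for every $j$, and such that for all $n\in\mathbb Z$*
$$\Psi_nz_V\in n^{l(V)}z_V+\operatorname{span}\{z_W:\ w(W)<w(V),\ \text{ or }\ w(W)=w(V)\text{ and }l(W)>l(V)\}.$$
*If $H$ is connected graded, by $\mathbb N$ or by a free abelian monoid, the $z_\xi$ can be chosen homogeneous. Moreover,*
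$$\prod_{s=1}^m(\Psi_n-n^s)^{m-s+1}=0\quad\text{on }H_{(m)}^+. \tag{1}$$

This contains the triangularization statement of [LZ, Theorem A], with a different choice of basis and order. Its proof is short and uses the passage to associated graded algebras from [AL]. The main results of the paper are the next two theorems.

Let $C_m$ denote either $H_{(m)}$ or, when $H$ is connected $\mathbb N$-graded, $H_0\oplus\dots\oplus H_m$. In the second case take the $z_\xi$ homogeneous.

**Theorem B.** *Let $H$ be a connected Hopf algebra in characteristic zero, and let $C$ be $H$ or one of the $C_m$. With all operators restricted to $C$, the following are equivalent.*

- (a) *$x_{(1)}x_{(2)}=x_{(2)}x_{(1)}$ for all $x\in C$.*
- (b) *This identity holds for the monomials $z_V\in C$ of length at most $2$.*
- (c) *The $\Psi_t$, $t\in\Bbbk$, are simultaneously diagonalizable.*
- (d) *$\Psi_t$ is diagonalizable for one $t\notin\{0,1,-1\}$.*
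- (e) *$\Psi_t\Psi_u=\Psi_{tu}$ for all $t,u\in\Bbbk$.*
- (f) *$\Psi_t\Psi_u=\Psi_{tu}$ for one pair $t,u\notin\{0,1\}$ with $tu\ne1$.*
- (g) *The $e_s$ are orthogonal idempotents.*
- (h) *$e_1=\log^*\mathrm{id}$ is idempotent.*

*On the first $C_m$ where these conditions fail, the Adams operators still commute, and $\Psi_t$ can have nontrivial Jordan blocks only for the eigenvalues $t$ and $t^2$.*

In particular, the first degree in which $\Psi_n$ fails to be diagonalizable is the same for all $|n|\ge2$. If there are finitely many $z_\xi$, condition (b) is a finite test.

Call a connected $\mathbb N$-graded Hopf algebra *free* if it is a free algebra on homogeneous generators. Call it *cofree* if, as a graded coalgebra, it is a tensor coalgebra with the deconcatenation coproduct.

**Theorem C.** *Let $H$ be a connected $\mathbb N$-graded Hopf algebra in characteristic zero with $H_1\ne0$. Let $b$ be the least degree with $\dim H_b\ge2$. Let $m\ge b$ and $d=m-b$. For every integer $n$ with $|n|\ge2$, the operator $\Psi_n|_{H_m}$ is annihilated by*
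$$\operatorname{lcm}\Big(T-n^m,\ \prod_{s=1}^{d+1}(T-n^s)^{d+2-s}\Big),$$
*and $S|_{H_m}$ is annihilated by*
$$\operatorname{lcm}\big(T-(-1)^m,\ (T+1)^{d+1}(T-1)^d\big).$$
*If $H$ is free and cofree, these are the minimal polynomials.*

The omitted cases are trivial. If $m<b$, or if no such $b$ exists, then $H_m$ is a line on which $\Psi_n=n^m$. For the antipode the upper bound is of the kind found in [AL, Gr1], and the new assertion is its exactness.

The Malvenuto–Reutenauer algebra is free [PR] and cofree [AS], and it has $b=2$. The Hopf algebra $\mathbf{FQSym}^{(r)}$ of $r$-coloured permutations is free and self-dual, hence cofree [NT, §3]. It has $b=1$ when $r\ge2$. For $r=2$ it is the Hopf algebra of signed permutations. Theorem C therefore gives the following.

**Corollary D.** *Let $\operatorname{char}\Bbbk=0$ and let $n$ be an integer with $|n|\ge2$. The minimal polynomials in degree $m$ are:*

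| Hopf algebra | $\Psi_n$ | $S$ |
|---|---|---|
| Malvenuto–Reutenauer, $m\ge3$ | $(T-n^m)\prod_{s=1}^{m-1}(T-n^s)^{m-s}$ | $(T+1)^{m-1}(T-1)^{m-2}$ |
| $\mathbf{FQSym}^{(r)}$, $r\ge2$, $m\ge1$ | $\prod_{s=1}^{m}(T-n^s)^{m-s+1}$ | $(T+1)^{m}(T-1)^{m-1}$ |

Thus no exponent in (1) can be lowered when $\operatorname{char}\Bbbk=0$ and $|n|\ge2$. On signed permutations of degree $m$, the operator $S^2-\mathrm{id}$ has nilpotency order exactly $m$, as Aguiar and Lauve suggested. The case $m=3$, $n=2$ of the first row is the example of Li and Zhou.

## 2. Proof of Theorem A

Let $P$ be the space of primitive elements. For $x\in H^+$ put $\bar\Delta x=\Delta x-x\otimes1-1\otimes x$. We use the following standard facts about connected Hopf algebras; see [Mo, Ch. 5], [Sw, Theorem 11.2.5] and [AL, §1].

- The coradical filtration is an exhaustive Hopf algebra filtration, and $\operatorname{gr}H$ is commutative.
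- The iterated reduced coproduct embeds $H^+_{(j)}/H^+_{(j-1)}$ into $P^{\otimes j}$.
- If $H$ is connected $\mathbb N$-graded, then $H_m\subseteq H_{(m)}$.

Put $R=\operatorname{gr}H=\bigoplus_jR_j$ and $I=R^+$, and call $j$ the weight. The operator $\Psi_n$ of $H$ induces the operator $\Psi_n$ of $R$. The latter is an algebra endomorphism because $R$ is commutative.

For $x\in I$ we have $\Psi_{n+n'}x\equiv\Psi_nx+\Psi_{n'}x\pmod{I^2}$, and hence $\Psi_nx\equiv nx\pmod{I^2}$. Therefore
$$\Psi_n\text{ acts on }G_s:=I^s/I^{s+1}\text{ as the scalar }n^s. \tag{2}$$

The space $G=\bigoplus_sG_s$ is a commutative bialgebra, graded both by $s$ and by weight. It is generated by $G_1$, whose elements are primitive. Choose a well-ordered, weight-homogeneous basis $(v_\xi)$ of $G_1$, and let $w(\xi)$ be the weight of $v_\xi$.

Fix $\xi$ and write $v=v_\xi$. Let $A$ be the subalgebra generated by the $v_\zeta$ with $\zeta<\xi$, and let $B=A[v]$. The graded algebra $B/A^+B$ is generated by the nonzero class $\bar v$. Let $c=\mathrm{ht}(\xi)\in\{2,\dots,\infty\}$ be the nilpotency order of $\bar v$.

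We claim that the $v^i$ with $i<c$ form an $A$-basis of $B$. They span: if $c<\infty$, then $v^c\in A^+B$, and comparing degrees gives $v^c\in\sum_{i<c}Av^i$. For independence, note that the coproduct induces an algebra map $B\to B\otimes(B/A^+B)$ with
$$a\mapsto a\otimes1\quad(a\in A),\qquad v\mapsto v\otimes1+1\otimes\bar v.$$
Apply it to a relation $\sum_{i\le p}a_iv^i=0$ with $p<c$. The coefficient of $\bar v^p$ gives $a_p=0$. This proves the claim.

By transfinite induction, the ordered monomials in the $v_\xi$ form a basis of $G$. Lift each $v_\xi$ to $R_{w(\xi)}$, and then to $z_\xi\in H^+_{(w(\xi))}$. We have $I^s\cap R_j=0$ for $s>j$. Hence the classes of the $z_V$ of weight $j$ and length at least $s$ form a basis of $I^s\cap R_j$. This proves the basis assertion, and (2) gives the triangular form. If $H$ is graded, all subspaces used above are homogeneous, so all choices can be made homogeneous.

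Finally, $H^+_{(m)}$ has an invariant flag whose quotients are indexed by the pairs $(j,s)$ with $1\le s\le j\le m$. On the quotient $(j,s)$, the operator $\Psi_n$ acts as $n^s$. Each $s$ occurs in $m-s+1$ pairs, which proves (1). ∎

## 3. The first failure of the power rule

From now on $\operatorname{char}\Bbbk=0$. Let $\tau$ be the flip of $H\otimes H$, and put
$$\Phi=\mu\tau\Delta,\qquad K=\Psi_2-\Phi.$$
Condition (a) of Theorem B says that $K$ vanishes on $C$.

**Lemma 1.** *For every integer $n\ge0$,*
$$\Psi_2\Psi_{n+1}=\mathrm{id}*(\Phi\Psi_n)*\mathrm{id},\qquad \Psi_{n+1}\Psi_2=\mathrm{id}*(\Psi_n\Phi)*\mathrm{id}.$$

*Proof.* The case $n=0$ is clear. For $n\ge1$, multiplicativity of $\Delta$ gives
$$\begin{aligned}
\Psi_2\Psi_{n+1}(x)&=x_{(1)}\,\big[x_{(3)}x_{(5)}\cdots x_{(2n+1)}\;x_{(2)}x_{(4)}\cdots x_{(2n)}\big]\,x_{(2n+2)},\\
\Phi\Psi_n(y)&=y_{(2)}y_{(4)}\cdots y_{(2n)}\;y_{(1)}y_{(3)}\cdots y_{(2n-1)},\\
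\Psi_{n+1}\Psi_2(x)&=x_{(1)}\,\big[x_{(n+2)}x_{(2)}\;x_{(n+3)}x_{(3)}\cdots x_{(2n+1)}x_{(n+1)}\big]\,x_{(2n+2)},\\
\Psi_n\Phi(y)&=y_{(n+1)}y_{(1)}\;y_{(n+2)}y_{(2)}\cdots y_{(2n)}y_{(n)}.
\end{aligned}$$
Each bracket is the line below it with $y_{(i)}$ replaced by $x_{(i+1)}$. ∎

For general composition formulas for operators of this kind, see [Gr2].

**Lemma 2.** *Let $m\ge1$ and suppose $K$ vanishes on $C_{m-1}$. Then on $C_m$, for every integer $n\ge0$,*
$$\Psi_{2n}-\Psi_2\Psi_n=K\sum_{j=0}^{n-1}\Psi_j,\qquad \Psi_{2n}-\Psi_n\Psi_2=\sum_{j=0}^{n-1}\Psi_jK.$$

*Proof.* We have $\bar\Delta C_m^+\subseteq C_{m-1}\otimes C_{m-1}$ and $1\in C_{m-1}$. So if a linear map $F$ vanishes on $C_{m-1}$, then $\mathrm{id}*F$ and $F*\mathrm{id}$ agree with $F$ on $C_m$. Applying this twice, so does $\mathrm{id}*F*\mathrm{id}$.

Put $L_n=\Psi_{2n}-\Psi_2\Psi_n$, so that $L_0=0$. Lemma 1 gives
$$L_{n+1}=\mathrm{id}*(L_n+K\Psi_n)*\mathrm{id}.$$
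If the first formula holds for $n$, then $L_n+K\Psi_n$ vanishes on $C_{m-1}$. Hence $L_{n+1}=L_n+K\Psi_n$ on $C_m$, which is the formula for $n+1$. The second formula follows in the same way from the second identity of Lemma 1. ∎

We now solve these equations. Restrict all operators to $M=C_m^+\subseteq H_{(m)}^+$, where $\Psi_t=\sum_{s=1}^mt^se_s$. Let $\mathcal A\subseteq\operatorname{End}M$ be the algebra generated by $K$ and the $\Psi_t$. It contains the $e_s$, by interpolation.

By (1), $M$ is the direct sum of the generalized eigenspaces of $\Psi_2$ for $2,2^2,\dots,2^m$. Let $\pi_1,\dots,\pi_m$ be the corresponding projections, and put $\pi_s=0$ for $s>m$. For $r\le m$ we can write $\pi_r=q_r(\Psi_2)$, where $q_r$ is a polynomial with $q_r(2^s)=\delta_{rs}$ for $1\le s\le m$. Put $K_s=\pi_sK\pi_s$.

**Proposition 3.** *Suppose $K$ vanishes on $C_{m-1}$. Then $K=K_1+K_2$ on $M$, and $K_1,K_2$ are nilpotent. The algebra $\mathcal A$ is commutative, and it is spanned by the $\pi_s$ and the positive powers of $K_1$ and $K_2$. For all $t\in\Bbbk$,*
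$$\Psi_t\equiv\sum_{s=1}^mt^s\pi_s+\frac{t(t-1)}4K_1+\frac{t(t^2-1)}{12}K_2 \pmod{K_1^2\mathcal A+K_2^2\mathcal A}. \tag{3}$$

*Proof.* **Step 1: linearization.** Let $J$ be the two-sided ideal of $\mathcal A$ generated by $K$. Since $\operatorname{gr}H$ is commutative, $KH_{(j)}\subseteq H_{(j-1)}$. All elements of $\mathcal A$ preserve the subspaces $M\cap H_{(j)}$, so $J^m=0$.

For $s\geq 1$, let
$$\sigma_s(t)=\frac{t^{s+1}}{s+1}-\frac{t^s}2+\cdots\in\mathbb Q[t]$$
be the polynomial with $\sigma_s(n)=\sum_{j=0}^{n-1}j^s$. Lemma 2 yields the polynomial identities
$$\Psi_{2t}-\Psi_2\Psi_t=\sum_s\sigma_s(t)Ke_s,\qquad \Psi_{2t}-\Psi_t\Psi_2=\sum_s\sigma_s(t)e_sK. \tag{4}$$
The first gives $\Psi_2e_s\equiv2^se_s\pmod J$. Since $\sum_s e_s=\mathrm{id}$, it follows that
$$\pi_r=q_r(\Psi_2)\sum_se_s\equiv e_r\pmod J.$$
Therefore $\mathcal A=\sum_s\Bbbk\pi_s+J$, and
$$\Psi_t=\sum_st^s\pi_s+F(t),\qquad F(t)\in J[t],\quad F(1)=0.$$

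Let $F_{rs}(t)$ and $K_{rs}$ be the classes of $\pi_rF(t)\pi_s$ and $\pi_rK\pi_s$ modulo $J^2$. The $K_{rs}$ span $J/J^2$. Modulo $J^2$, the identities (4) become
$$F_{rs}(2t)-2^rF_{rs}(t)-t^sF_{rs}(2)=\sigma_s(t)K_{rs}, \tag{5}$$
$$F_{rs}(2t)-2^sF_{rs}(t)-t^rF_{rs}(2)=\sigma_r(t)K_{rs}. \tag{6}$$

**Step 2: the off-diagonal terms vanish.** Let $r<s$. Then $F_{rs}(2)=0$, because $\Psi_2$ commutes with the projections. Since $\deg\sigma_r\le s$, equation (6) shows that the coefficient of $t^{s+1}$ in $F_{rs}$ is zero. The coefficient of $t^{s+1}$ in (5) now gives $K_{rs}=0$. Subtracting (6) from (5) then gives $F_{rs}=0$. For $r>s$, interchange the roles of (5) and (6).

**Step 3: the diagonal terms.** Take $r=s$. The coefficient of $t^s$ in (5) gives $F_{ss}(2)=\frac12K_{ss}$. Thus
$$F_{ss}(2t)-2^sF_{ss}(t)=g_s(t)K_{ss},\qquad g_s(t):=\sigma_s(t)+\tfrac12t^s. \tag{7}$$
The polynomial $g_s$ is characterized by
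$$g_s(0)=0,\qquad g_s(t+1)-g_s(t)=\tfrac12\big(t^s+(t+1)^s\big).$$
The polynomial $(-1)^{s+1}g_s(-t)$ satisfies the same conditions. So $g_s=\sum_jc_jt^j$ involves only exponents $j\equiv s+1\pmod 2$. Define
$$\phi_s(t)=\sum_{j\ne s}\frac{c_j}{2^j-2^s}\,t^j\in\mathbb Q[t],\qquad f_s(t)=\phi_s(t)-\phi_s(1)t^s.$$
Equation (7) determines every coefficient of $F_{ss}$ except that of $t^s$, which is then fixed by $F_{ss}(1)=0$. Hence $F_{ss}(t)=f_s(t)K_{ss}$.

From $g_1=t^2/2$ and $g_2=t^3/3+t/6$ we find
$$f_1(t)=\frac{t(t-1)}4,\qquad f_2(t)=\frac{t(t^2-1)}{12}.$$

**Step 4: $f_s(-1)\ne0$ for $s\ge3$.** By parity, $f_s(-1)=2(-1)^{s+1}\phi_s(1)$. For real $t>0$ put
$$\rho(t)=\frac{2^s\phi_s(t)}{t^s}-\frac t{s+1}.$$
The leading term of $2^s\phi_s$ is $t^{s+1}/(s+1)$, and there is no term in $t^s$. So $\rho(t)\to0$ as $t\to\infty$. Since $\phi_s(2t)-2^s\phi_s(t)=g_s(t)$, we also have
$$\rho(2t)-\rho(t)=t^{-s}\Big(g_s(t)-\int_0^ty^s\,dy\Big).$$
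For a positive integer $t$, the number $g_s(t)$ is the trapezoidal sum with step 1 for this integral. By strict convexity of $y^s$, the right side is positive. So $\rho(2)<\rho(4)<\rho(8)<\cdots$, and this sequence tends to $0$. Hence $\rho(2)<0$.

The case $t=1$ gives $\rho(2)-\rho(1)=\frac12-\frac1{s+1}$. Consequently
$$2^s\phi_s(1)=\rho(1)+\frac1{s+1}<\frac2{s+1}-\frac12\le0\qquad(s\ge3).$$

**Step 5: the antipode eliminates $s\ge3$.** By Lemma 2, $\Psi_2\Psi_t=\Psi_{2t}$ on $C_{m-1}$, so $\Psi_2e_s=2^se_s$ there. Thus on $C_{m-1}$ the $e_s$ are the eigenprojections of $\Psi_2$, and $S=\sum(-1)^se_s$ satisfies $S^2=\mathrm{id}$.

Since $S^2$ is a coalgebra map, for $x\in M$ we get
$$\bar\Delta S^2x=(S^2\otimes S^2)\bar\Delta x=\bar\Delta x.$$
So $(S^2-\mathrm{id})x$ is primitive, and $\Psi_2$ multiplies it by $2$. Therefore $\pi_s(S^2-\mathrm{id})=0$ on $M$ for $s\ge2$.

On the other hand, the class of $\pi_s(S^2-\mathrm{id})\pi_s$ in $J/J^2$ is $2(-1)^sf_s(-1)K_{ss}$. By Step 4, $K_{ss}=0$ for $s\ge3$.

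**Step 6: conclusion.** We have shown that $J=\Bbbk K_1+\Bbbk K_2+J^2$. Since $J$ is nilpotent, it is spanned by the nonempty products of $K_1$ and $K_2$. As $K_1K_2=K_2K_1=0$, it is spanned by their positive powers. This gives the description of $\mathcal A$ and its commutativity. Since $K\in J$, it also gives $K=K_1+K_2$. Finally, $J^2=K_1^2\mathcal A+K_2^2\mathcal A$, and (3) follows from Steps 2, 3 and 5. ∎

## 4. Proof of Theorem B

Assume (a). Lemma 2 gives $\Psi_2\Psi_t=\Psi_{2t}$ on $C$, so $\Psi_2e_s=2^se_s$. Thus $x=\sum_se_sx$ is the decomposition of $x\in C$ into eigenvectors of $\Psi_2$, and the $e_s$ are the eigenprojections. This proves (g). All the other conditions follow from (a), (g) and the formula $\Psi_t=\sum t^se_s$.

Now assume that (a) fails. Since (c) implies (d), (e) implies (f), and (g) implies (h), it suffices to show that (b), (d), (f) and (h) fail.

Let $m$ be least with $K|_{C_m}\ne0$. Then $m\ge1$ and $C_m\subseteq C$, and Proposition 3 applies to $M=C_m^+$. Choose $s\in\{1,2\}$ with $K_s\ne0$. Then $\pi_s\mathcal A\cong\Bbbk[y]/(y^N)$ for some $N\ge2$, with $y$ corresponding to $K_s$. By (3), there is an algebra homomorphism
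$$\chi:\mathcal A\to\Bbbk[y]/(y^2),\qquad \chi(\Psi_t)=t^s+f_s(t)\,y.$$

*Condition (d) fails.* For $t\notin\{0,\pm1\}$ we have $f_s(t)\ne0$. So no polynomial with simple roots annihilates $\chi(\Psi_t)$. The minimal polynomial of $\Psi_t|_M$ exists because $\dim\mathcal A<\infty$, and it must therefore have a repeated root.

*Condition (f) fails.* Direct substitution gives
$$\chi(\Psi_{tu}-\Psi_t\Psi_u)=\begin{cases}\frac14\,tu(t-1)(u-1)\,y,&s=1,\\[2pt] \frac1{12}\,tu(t-1)(u-1)(tu-1)\,y,&s=2.\end{cases}$$
This is nonzero for every pair allowed in (f).

*Condition (h) fails.* The element $\chi(e_1)$ is the coefficient of $t$ in $\chi(\Psi_t)$. It equals $1-y/4$ if $s=1$ and $-y/12$ if $s=2$. Neither is idempotent.

*Condition (b) fails.* The space $M$ is spanned by the monomials $z_V$ that it contains. By Theorem A, $\pi_{l(V)}z_V$ equals $z_V$ plus terms in earlier steps of a finite flag. So the vectors $\pi_{l(V)}z_V$ also span $M$. If $l(V)\ge3$, then $K\pi_{l(V)}=0$ by Proposition 3. If $l(V)\le2$, condition (b) would give $K\pi_{l(V)}z_V=\pi_{l(V)}Kz_V=0$. So (b) would force $K|_M=0$, a contradiction.

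The last assertion of the theorem also follows from Proposition 3. The algebra $\mathcal A$ is commutative, and $\Psi_t-t^s$ is nilpotent on $\pi_sM$ for $s\le2$ and zero on $\pi_sM$ for $s\ge3$. ∎

**Example.** Let $\nu$ be an endomorphism of $V=\Bbbk X\oplus\Bbbk Y$. Let $H_\nu$ be the algebra generated by $X,Y,Z$ with relations $[X,Y]=0$ and $[Z,v]=\nu(v)$ for $v\in V$. Let $X$ and $Y$ be primitive, and put
$$\Delta Z=Z\otimes1+1\otimes Z+\omega,\qquad \omega=X\otimes Y-Y\otimes X.$$
These are connected Hopf algebras of the type appearing in Zhuang's classification [Zh]. The antipode negates $X$, $Y$ and $Z$, so $S^2=\mathrm{id}$. The map $K$ vanishes on $X,Y,Z$, while
$$K(Z^2)=4(XZY-YZX)=4\big(X\nu(Y)-Y\nu(X)\big).$$
This is nonzero unless $\nu$ is scalar. So $t=-1$ must be excluded in (d), and it is not enough to test (a) on algebra generators.

Now let $\nu$ be a scalar $c\ne0$. Then $[Z\otimes1,\omega]=[1\otimes Z,\omega]=c\,\omega$. So $\omega(H_\nu\otimes H_\nu)$ is a two-sided ideal, and $\Delta\equiv\tau\Delta$ modulo this ideal. For $x=f(X,Y)Z^k$ we have
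$$XxY=XYf(X,Y)(Z+c)^k=YxX,$$
so $\mu$ annihilates the ideal. Hence $K=0$. Thus all the conditions of Theorem B hold, although $H_\nu$ is neither commutative nor cocommutative.

## 5. Proof of Theorem C

Fix $0\ne h\in H_1$. It is primitive, and $\Psi_nh^m=n^mh^m$. The iterated reduced coproduct sends $h^i$ to $i!\,h^{\otimes i}\neq0$. In particular $h^m\neq 0$, so $T-n^m$ divides the minimal polynomial of $\Psi_n|_{H_m}$.

### 5.1. The upper bound

We claim that
$$H_m=\Bbbk h^m+\big(H_m\cap H_{(d+1)}\big). \tag{8}$$
For $b=1$ this is clear, since $d+1=m$.

Let $b\ge2$. Then $H_i=\Bbbk h^i$ for $i<b$. So a homogeneous primitive element is a multiple of $h$ or has degree at least $b$. Hence the degree $m$ part of $P^{\otimes j}$ is $\Bbbk h^{\otimes m}$ for $j=m$, and it is zero for $d+1<j<m$. The embeddings $H^+_{(j)}/H^+_{(j-1)}\hookrightarrow P^{\otimes j}$ now give (8).

For $|n|\ge2$, the upper bound follows from (8) and (1). For the antipode we argue as in [AL]. The operator $S^2-\mathrm{id}$ lowers the coradical filtration because $\operatorname{gr}H$ is commutative, and $S+\mathrm{id}$ annihilates $P$. So $(S+\mathrm{id})(S^2-\mathrm{id})^d$ annihilates $H^+_{(d+1)}$.

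### 5.2. An invariant subspace

Assume from now on that $H$ is free and cofree. We construct inside $H$ a graded version of the familiar skew-primitive relation $\Delta x=x\otimes1+e^h\otimes x$.

**Lemma 4.** *There are elements $x_j\in H_{b+j}$, $j\ge0$, such that*
$$\Delta x_j=x_j\otimes1+\sum_{\alpha=0}^j\frac{h^\alpha}{\alpha!}\otimes x_{j-\alpha}, \tag{9}$$
*and the elements $h^ax_jh^c$ with $a,j,c\ge0$ are linearly independent.*

*Proof.* By (8) with $m=b$, there is a primitive element $x_0\in H_b\setminus\Bbbk h^b$. Suppose $x_0,\dots,x_{j-1}$ have been chosen, and put
$$\theta=\sum_{\alpha=1}^j\frac{h^\alpha}{\alpha!}\otimes x_{j-\alpha}.$$
Then
$$(\bar\Delta\otimes\mathrm{id})\theta=\sum_{\substack{\alpha,\beta\ge1\\ \alpha+\beta\le j}}\frac{h^\alpha}{\alpha!}\otimes\frac{h^\beta}{\beta!}\otimes x_{j-\alpha-\beta}=(\mathrm{id}\otimes\bar\Delta)\theta.$$

By cofreeness, identify $H^+$ with $\bigoplus_{p\ge1}P^{\otimes p}$. Regard the component $\theta_{p,q}\in P^{\otimes p}\otimes P^{\otimes q}$ as an element of $P^{\otimes(p+q)}$. The displayed equality says that $\theta_{p+q,r}=\theta_{p,q+r}$ for all $p,q,r\ge1$. So $\theta_{p,q}$ depends only on $p+q$. The element $x_j=\sum_q\theta_{1,q}$ therefore satisfies $\bar\Delta x_j=\theta$, which is (9).

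Let $\kappa:H^+\to H^+/(H^+)^2$ be the projection. The classes $\kappa(h)$ and $\kappa(x_0)$ are independent, since $(H^+)^2\cap H_b\subseteq\Bbbk h^b$. For $y,z\in H^+$, the tensor
$$(\kappa\otimes\kappa)\bar\Delta(yz)=\kappa(y)\otimes\kappa(z)+\kappa(z)\otimes\kappa(y)$$
is symmetric. By contrast, $(\kappa\otimes\kappa)\bar\Delta x_j=\kappa(h)\otimes\kappa(x_{j-1})$ is not symmetric when $\kappa(h)$ and $\kappa(x_{j-1})$ are independent. In that case $\kappa(x_j)\ne0$.

By induction and comparison of degrees, $h,x_0,x_1,\dots$ are linearly independent modulo $(H^+)^2$. In a free algebra, such elements freely generate a subalgebra: the terms of least length in a relation would give a relation among their linear parts. ∎

Let $U$ be the span of the $h^ax_jh^c$. It carries three commuting operators:
$$Ly=hy,\qquad \lambda y=hy-yh,\qquad \partial(h^ax_jh^c)=h^ax_{j-1}h^c,$$
where $x_{-1}=0$. Right multiplication by $h$ is $L-\lambda$, and the elements $L^k\lambda^ax_j$ form a basis of $U$.

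Let $y=\lambda^ax_j$. Taking commutators of (9) with $\Delta h$ gives
$$\Delta y=y\otimes1+\sum_{\alpha\geq 0}\frac{h^\alpha}{\alpha!}\otimes\partial^\alpha y.$$
For $n\ge1$, the iterated coproduct of $h^ky$ in $H^{\otimes n}$ is therefore
$$(h^{[1]}+\dots+h^{[n]})^k\sum_{i=0}^{n-1}\sum_{\alpha\ge0}\frac{(h^{[1]}+\dots+h^{[i]})^\alpha}{\alpha!}\,(\partial^\alpha y)^{[i+1]},$$
where a superscript $[p]$ indicates the $p$-th tensor position.

When the tensor factors are multiplied, $h^{[1]},\dots,h^{[i+1]}$ act as $L$, and the remaining $h^{[p]}$ act as $L-\lambda$. Hence
$$\begin{aligned}\Psi_n(L^ky)&=\sum_{i=0}^{n-1}\big(nL-(n-1-i)\lambda\big)^k\,e^{\,iL\partial}\,y\\
&=\sum_{\alpha\ge0}\sum_{\beta=0}^k\frac{(-1)^\beta}{\alpha!}\binom k\beta n^{k-\beta}c_{\alpha\beta}(n)\,L^{k+\alpha-\beta}\lambda^\beta\partial^\alpha y,\end{aligned}\tag{10}$$
where $c_{\alpha\beta}(n)=\sum_{i=0}^{n-1}i^\alpha(n-1-i)^\beta$.

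Each $c_{\alpha\beta}$ is a polynomial in $n$, and so is $\Psi_n(L^ky)$. The last expression in (10) is therefore valid for all integers $n$. We will need the values
$$c_{00}=n,\qquad c_{10}=c_{01}=\binom n2,\qquad c_{11}=\binom n3.$$

### 5.3. The lower bound for $|n|\ge2$

The invariant subspace $U\cap H_m$ has the basis
$$v_{a,j}=L^{d-a-j}\lambda^ax_j,\qquad a,j\ge0,\quad a+j\le d.$$
Set $v_{a,j}=0$ outside this range. Call $j-a$ the *level* of $v_{a,j}$ and $d-a-j$ its *type*. Let $U^{p}$ be the span of the basis vectors of level at most $p$.

The term $(\alpha,\beta)$ of (10) sends $v_{a,j}$ to a multiple of $v_{a+\beta,j-\alpha}$, so it lowers the level by $\alpha+\beta$. If $v_{a,j}$ has type $k$ and level $p$, then
$$\Psi_nv_{a,j}\equiv n^{k+1}v_{a,j}+n^k\binom n2v_{a,j-1}-kn^{k-1}\binom n2v_{a+1,j}-kn^{k-1}\binom n3v_{a+1,j-1} \tag{11}$$
modulo $\Bbbk v_{a,j-2}+\Bbbk v_{a+2,j}+U^{p-3}$.

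Fix $k$ with $0\le k\le d$, and put $N=\Psi_n-n^{k+1}$. Let $E\subseteq U\cap H_m$ be the generalized eigenspace for $n^{k+1}$. Let $\pi$ be the spectral projection onto $E$; it is a polynomial in $\Psi_n$.

The powers of $n$ are distinct. So, modulo lower levels, $\pi$ fixes the basis vectors of type $k$ and annihilates the others. Put $E^p=E\cap U^p$. Then $E^p/E^{p-1}$ is one-dimensional for
$$p=d-k,\ d-k-2,\ \dots,\ -(d-k),$$
and zero otherwise. For each of these $p$ we have $NE^p\subseteq E^{p-1}=E^{p-2}$.

Let $v_{a,j}$ have type $k$ and level $p$, with $j\ge1$. Put
$$\tilde v=v_{a,j}-\tfrac12v_{a,j-1}-\tfrac k2v_{a+1,j}.$$
The last two basis vectors have types $k+1$ and $k-1$, and the last term is absent when $k=0$. Apply (11) to each term. The contributions to $N\tilde v$ of level $p-1$ cancel, because
$$n^{k+2}-n^{k+1}=2n^k\binom n2,\qquad n^k-n^{k+1}=-2n^{k-1}\binom n2.$$
What remains is
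$$N\tilde v\equiv\gamma_k\,v_{a+1,j-1}\pmod{\Bbbk v_{a,j-2}+\Bbbk v_{a+2,j}+U^{p-3}},$$
where
$$\gamma_k=-kn^{k-1}\binom n3+\frac{k+1}2\,n^k\binom n2-\frac k2\,n^{k-1}\binom n2=\frac{n^k(n-1)\big(3n+k(n+1)\big)}{12}.$$
For $|n|\ge2$ the integers $n$ and $n+1$ have the same sign, so $\gamma_k\ne0$.

The vectors $v_{a,j-2}$ and $v_{a+2,j}$, when nonzero, have level $p-2$ and type different from $k$. Applying $\pi$ therefore gives
$$\pi\tilde v\equiv v_{a,j}\pmod{U^{p-1}},\qquad N\pi\tilde v\equiv\gamma_kv_{a+1,j-1}\pmod{U^{p-3}}.$$
So $N$ induces an isomorphism from each nonzero quotient $E^p/E^{p-1}$, other than the lowest, onto the next one. There are $d-k+1$ nonzero quotients, so $N^{d-k}\ne0$ on $E$.

Thus $(T-n^{k+1})^{d-k+1}$ divides the minimal polynomial of $\Psi_n|_{H_m}$. With $s=k+1$, this is the required factor $(T-n^s)^{d+2-s}$.

### 5.4. The lower bound for the antipode

Equation (9) gives $Sx_j=-e^{-L\partial}x_j$. Since $S$ is an anti-homomorphism and $Sh=-h$,
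$$S^2x_j=e^{(L-\lambda)\partial}e^{-L\partial}x_j=e^{-\lambda\partial}x_j.$$
As $S^2$ is an algebra map fixing $h$, we have $S^2=e^{-\lambda\partial}$ on all of $U$. Hence
$$(S^2-\mathrm{id})^dx_d=(-\lambda)^dx_0.$$
This is a nonzero primitive element. It is therefore an eigenvector of $S$ for $-1$, and it lies in $(S+\mathrm{id})^dH_m$. So $(T+1)^{d+1}$ divides the minimal polynomial of $S|_{H_m}$.

If $d\ge1$, put $y=(-\lambda)^{d-1}x_0$, which is primitive. Then
$$(S+\mathrm{id})(S^2-\mathrm{id})^{d-1}(hx_{d-1})=(S+\mathrm{id})(hy)=hy+yh.$$
This element is nonzero by Lemma 4. It is fixed by $S$, and it lies in $(S-\mathrm{id})^{d-1}H_m$. So $(T-1)^d$ divides the minimal polynomial as well.

The lower bounds match the upper bounds of §5.1, and Theorem C follows. ∎
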